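\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\ini}{in}
\renewcommand{\qedsymbol}{\rule{2mm}{2mm}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Incidence of Schubert cells on equivariant Hilbert schemes:\\
a proof by flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} Evain proved that if the closure of a Schubert cell $C(E)$
of an equivariant Hilbert scheme of the plane meets a cell $C(F)$, then a
system of arrows joins the staircases $E$ and $F$, and a second system joins
their duals. We give a short proof. Each ideal of $C(E)$ lies in a natural
flag, such flags persist on the closure of the cell, and their initial
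monomials give both systems at once. The tools are the projectivity of
Grassmannians and the fact that a space of polynomials has as many initial
monomials as its dimension.

\section{Introduction}

\noindent
{\bf The problem.}\\
Give positive weights to the variables of $k[x,y]$. The graded ideals of
finite colength with Hilbert function $H$ form a projective scheme
$\HH_{ab}(H)$. Sorting them by their initial ideals cuts this scheme into
Schubert cells $C(E)$, indexed by staircases $E$. The weak incidence problem
asks for which pairs $(E,F)$ the closure of $C(E)$ meets $C(F)$.

\medskip\noindent
{\bf Motivations.}\\
Grassmannians with their usual Schubert cells are special cases. The schemes
$\HH_{ab}(H)$ also enter the equivariant computation of the Chow ring of the
Hilbert scheme of points, and one would like a Schubert calculus for them
[E2]. The incidences between cells are a first step toward it.

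\medskip\noindent
{\bf Known results.}\\
Yam\'eogo [Y] showed that the closure of a cell need not be a union of cells,
and found a numerical condition necessary for weak incidence. Evain
[E, Theorem 8] strengthened it to the existence of two systems of arrows. His
proof follows a rational curve to the boundary of the cell. It builds one
system by a double minimization among the equations of this family, and gets
the other by linkage in a complete intersection. Hering and Maclagan [HM]
adapted the method to the edges of the $T$-graph of a multigraded Hilbert
scheme, where both the hypothesis and the conclusion are stronger. We know of
no other proof of Evain's theorem.

\medskip\noindent
{\bf The results.}\\
We reprove the two points of Evain's theorem (theorem \ref{thm}), for all
weights, all boxes and in every characteristic. The two systems turn out to
be two parts of one permutation of the monomials (proposition \ref{perm}).
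The proof takes up section \ref{proof}, and uses no curve, no cancellation
argument, no linkage and no Bia{\l}ynicki-Birula theory. As a complement, we
identify a closed set whose weak incidences are described exactly by Evain's
condition (proposition \ref{converse}).

\medskip\noindent
{\bf The methods.}\\
Let $I\in C(E)$, and let $V_m$ be spanned by the monomials up to $m$ in one
degree $n$. The spaces $I_n\cap V_m$, followed by the spaces $I_n+V_m$, make a
complete flag with one step for each monomial. The existence of such a flag is
a closed condition on $I$. At a point of $\overline{C(E)}\cap C(F)$, each step
of the flag brings one new initial monomial, and we match this monomial with
the label of the step.

Attaching a chain of subspaces to a point of a Schubert variety is the
classical device of Kempf and Laksov [KL], and the matching is the usual
relative position of two flags. What we borrow from [E] is detailed in section
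\ref{earlier}.

\section{The cells of $\HH_{ab}(H)$}

\subsection{Notations}
The field $k$ is algebraically closed, and $a>0>b$ are coprime integers (see
remark \ref{signs} for the other signs). We grade $R=k[x,y]=\bigoplus R_n$ by
$d(x^\alpha y^\beta)=-b\alpha+a\beta$. Monomials are ordered by degree, and
then by the exponent of $y$. This order is compatible with multiplication.
Within one degree, a greater monomial has a greater exponent of $y$ and a
smaller exponent of $x$. The letters $m,p,q,u$ always denote monomials.

For $m$ of degree $n$, let $V_m\subset R_n$ be the span of the monomials of
degree $n$ which are $\leq m$. Thus $uV_m\subset V_{um}$.

For a subspace $W\subset R_n$, let $\ini(W)$ be the set of greatest monomials
of the nonzero elements of $W$. The operation $\ini$ preserves inclusions, and
\begin{equation}\label{in}
\#\ini(W)=\dim W,\qquad \ini(uW)=u\ini(W).
\end{equation}
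The first equality is seen on a basis in echelon form.

\subsection{Definition of the cells}
Let $H=(h_n)$ be a sequence with finite support. The scheme $\HH_{ab}(H)$
parametrizes the graded ideals $I$ with $\dim R_n/I_n=h_n$ for all $n$. We
need only one fact about it: each map $I\mapsto I_n$ is a morphism to a
Grassmannian.

A staircase is a finite set $E$ of monomials which contains the divisors of
its elements. The monomials outside $E$ span an ideal $I^E$. If $E$ has $h_n$
elements in each degree $n$, its Schubert cell is
\[
C(E)=\{I\in\HH_{ab}(H)\ :\ \ini(I_n)=\ini(I^E_n)\text{ for all }n\}.
\]

\section{Evain's necessary condition}

\subsection{Statement of the result}
An \emph{arrow} with origin $p$ and end $q$ is a pair $(p,q)$ of monomials of
the same degree with $p\leq q$. The exponent of $q/p$ is then $-\lambda(a,b)$
with $\lambda\in\NN$, and $\lambda$ is the \emph{length} of the arrow.

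\begin{defi}[{[E]}]
A system of arrows from a staircase $E$ to a staircase $F$ is a set of arrows
which matches $E$ (the origins) bijectively with $F$ (the ends), and such
that, for $uq\in F$, the arrow ending at $q$ is no longer than the arrow
ending at $uq$.
\end{defi}

Write $\sigma(q)$ for the origin of the arrow ending at $q$. The arrows
$(\sigma(q),q)$ and $(u\sigma(q),uq)$ have the same length. Hence a system of
arrows is the same thing as a degree preserving bijection $\sigma:F\to E$ such
that
\begin{equation}\label{sys}
\sigma(q)\leq q\quad\text{and}\quad\sigma(uq)\leq u\sigma(q)
\qquad\text{whenever } uq\in F.
\end{equation}

The \emph{box} $B$ of size $M\times N$ is the set of divisors of
$\omega=x^{M-1}y^{N-1}$. The \emph{dual} of a staircase $E\subset B$ is its
complement in the box, read from the opposite
corner:\footnote{This is the dual used throughout [E]. In the formula of
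[E, Definition 7], ``and'' should be read as ``or''.}
\[
E^\nu=\{\omega/q\ :\ q\in B\setminus E\}.
\]

\begin{thm}[Evain]\label{thm}
Let $E$ and $F$ be staircases contained in a box $B$, such that
$\overline{C(E)}\cap C(F)\neq\emptyset$. Then
\begin{enumerate}
\item there is a system of arrows from $E$ to $F$;
\item there is a system of arrows from $E^\nu$ to $F^\nu$.
\end{enumerate}
\end{thm}

\begin{rem}\label{signs}
Nothing is lost by assuming $ab<0$. If $ab\geq0$, the monomials of a given
degree form a sequence $m,mz,mz^2,\dots$ with $z=x^{|a|}y^{|b|}$, and a
staircase contains an initial segment of this sequence. So $H$ determines the
staircase, $E=F$, and the arrows of length zero form both systems.
\end{rem}

\subsection{Proof of theorem \ref{thm}}\label{proof}
Let $\MM$ be the finite set of monomials of degree at most $d(\omega)$. It
contains $B$.

\subsubsection{Flags}

\begin{defi}
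An $E$-flag through $I\in\HH_{ab}(H)$ is a family of subspaces
$W_m^-,W_m^+\subset R_{d(m)}$, for $m\in\MM$, with the following properties.
\begin{itemize}
\item[(a)] If $m_1<\dots<m_s$ are the elements of $\MM$ of degree $n$, then
\[
0\subset W^-_{m_1}\subset\dots\subset W^-_{m_s}=I_n
\subset W^+_{m_1}\subset\dots\subset W^+_{m_s}=R_n .
\]
The dimension rises by one on reaching $W_m^-$ with $m\notin E$ or $W_m^+$
with $m\in E$, and does not rise at the other steps.
\item[(b)] $W_m^-\subset V_m\subset W_m^+$.
\item[(c)] $uW_m^-\subset W^-_{um}$ and $uW_m^+\subset W^+_{um}$ whenever
$um\in\MM$.
\end{itemize}
\end{defi}

\begin{lm}\label{closed}
There is an $E$-flag through every ideal of $\overline{C(E)}$.
\end{lm}

\begin{proof}
For $I\in C(E)$ and $m\in\MM$ of degree $n$, take
\[
W_m^-=I_n\cap V_m,\qquad W_m^+=I_n+V_m .
\]
Property (b) is clear, and (c) holds because $I$ is an ideal. The space
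$I_n\cap V_m$ grows at $m$ exactly when $m\in\ini(I_n)$, that is, when
$m\notin E$. Since $\dim W_m^-+\dim W_m^+=\dim I_n+\dim V_m$, the space
$I_n+V_m$ grows at the other monomials. This gives (a).

The dimensions of the spaces of an $E$-flag depend only on $E$, so an $E$-flag
is a point of a fixed product $G$ of Grassmannians. The remaining requirements
are inclusions, and they define a closed subset of $\HH_{ab}(H)\times G$.
Since $G$ is projective, the image of this subset in $\HH_{ab}(H)$ is closed.
It contains $C(E)$, hence $\overline{C(E)}$.
\end{proof}

\subsubsection{Proof of point 1}

\begin{prop}\label{perm}
If there is an $E$-flag through some $J\in C(F)$, then there is a degree
preserving permutation $\sigma$ of $\MM$ such that
\begin{itemize}
\item[(i)] $\sigma(F)=E$;
\item[(ii)] $\sigma(q)\leq q$ for $q\in F$, and $\sigma(q)\geq q$ for
$q\notin F$;
\item[(iii)] $\sigma(uq)\leq u\sigma(q)$ if $q,uq\in\MM$ are both in $F$ or
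both outside $F$.
\end{itemize}
\end{prop}

\begin{proof}
Apply $\ini$ to the chain (a). We get an increasing chain of sets, from
$\emptyset$ to the set of all monomials of degree $n$. Its middle term
$\ini(J_n)$ consists of the monomials outside $F$. Let $\sigma(q)$ be the
index of the first term which contains $q$:
\[
\sigma(q)=
\begin{cases}
\min\{m : q\in\ini(W_m^-)\}&\text{if } q\notin F,\\
\min\{m : q\in\ini(W_m^+)\}&\text{if } q\in F.
\end{cases}
\]
By (a) and \eqref{in}, exactly one monomial enters at each $W_m^-$ with
$m\notin E$ and at each $W_m^+$ with $m\in E$, and none enters elsewhere. So
$\sigma$ is a permutation and satisfies (i).

Next use (b). If $q\in F$, then $q\in V_q\subset W_q^+$, so $\sigma(q)\leq q$.
If $q\notin F$, then $q\in\ini(W^-_{\sigma(q)})\subset\ini(V_{\sigma(q)})$, so
$q\leq\sigma(q)$. This is (ii).

In (iii), the same sign $\pm$ serves for $q$ and for $uq$. By (c) and
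\eqref{in},
\[
uq\in u\ini(W^\pm_{\sigma(q)})\subset\ini(W^\pm_{u\sigma(q)}),
\]
so $\sigma(uq)\leq u\sigma(q)$.
\end{proof}

Under the hypothesis of the theorem, lemma \ref{closed} allows us to apply the
proposition. The restriction $\sigma:F\to E$ satisfies \eqref{sys}, which
proves point 1.

\subsubsection{Proof of point 2}
We first check that the same $\sigma$ maps $B\setminus F$ onto $B\setminus E$.
By (ii), outside $F$ it neither lowers the exponent of $y$ nor raises the
exponent of $x$. The multiples of $y^N$ in $\MM$ lie outside $F$, so $\sigma$
maps this finite set into itself, hence onto itself. Therefore, for
$q\in B\setminus F$, the monomial $\sigma(q)$ is divisible neither by $y^N$
nor by $x^M$, and lies in $B$. By (i), $\sigma$ thus injects $B\setminus F$
into $B\setminus E$, and these sets have the same cardinality.

So the formula $\sigma^\nu(\omega/q)=\omega/\sigma(q)$ defines a degree
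preserving bijection $\sigma^\nu:F^\nu\to E^\nu$. By (ii) it satisfies
$\sigma^\nu(p)\leq p$. If $up=\omega/q$ is in $F^\nu$, then $p=\omega/(uq)$
with $q,uq\in B\setminus F$, and (iii) gives
\[
\sigma^\nu(up)=\frac{\omega}{\sigma(q)}\leq\frac{u\,\omega}{\sigma(uq)}
=u\,\sigma^\nu(p).
\]
Hence $\sigma^\nu$ satisfies \eqref{sys}, and the theorem is proved. \qed

\section{Comparison with earlier work}

\subsection{The earlier arguments}\label{earlier}
The closest antecedent of our proof is [E, Lemma 17(3)]. There, the origin of
an arrow is shown to be the smallest monomial with a certain property, and the
compatibility with products is deduced from this. Our formula for $\sigma$
outside $F$ is modelled on that description. That arrows do not leave the box
is also observed in [E, Lemma 13].

The present proof differs in three ways.
\begin{itemize}
\item In [E], and likewise in [HM, \S3], the map is defined by choosing an
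extremal polynomial, and is proved injective by cancelling terms between two
such polynomials. Here it is bijective by a count of dimensions.
\item In [E], point 1 is derived from point 2 by constructing the linkage
morphism and studying its action on the cells. Here it comes from the upper
half $I_n+V_m$ of the flag.
\item In [E], the boundary is reached along a rational curve, using that the
cell is an affine space. Here we use only that a projection is closed.
\end{itemize}

Yam\'eogo's condition says that, for every $m$, the staircase $E$ has at least
as many monomials $\leq m$ as $F$. It follows from the injection
$\sigma:F\to E$, since $\sigma(q)\leq q$.

\subsection{What the condition describes}
Evain raised the question whether his condition is sufficient. We do not
answer it, but flags give it a geometric form. Let $Y(E)\subset\HH_{ab}(H)$ be
the closed set of ideals through which there is an $E$-flag.

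\begin{prop}\label{converse}
Let $E,F\subset B$ be staircases with Hilbert function $H$. The two systems of
theorem \ref{thm} exist if and only if $Y(E)\cap C(F)\neq\emptyset$.
\end{prop}

\begin{proof}
Section \ref{proof} builds both systems from an $E$-flag through a point of
$C(F)$. Conversely, let systems $\sigma:F\to E$ and $\sigma^\nu:F^\nu\to E^\nu$
be given. Extend $\sigma$ to $\MM$ by $\sigma(q)=\omega/\sigma^\nu(\omega/q)$
on $B\setminus F$, and by the identity outside $B$. Then (i) and (ii) hold.
When $uq\in B$, property (iii) restates \eqref{sys} for $\sigma$ or for
$\sigma^\nu$. When $uq\notin B$ and $q\notin F$, it reads $uq\leq u\sigma(q)$
and follows from (ii).

For $m$ of degree $n$, let $W_m^-$ be spanned by the $q\notin F$ of degree $n$
with $\sigma(q)\leq m$. Let $W_m^+$ be spanned by $I^F_n$ and the $q\in F$ of
degree $n$ with $\sigma(q)\leq m$. Properties (i), (ii) and (iii) give (a),
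(b) and (c) respectively, so this is an $E$-flag through $I^F$.
\end{proof}

Sufficiency therefore amounts to the statement that $\overline{C(E)}$ meets
every cell met by $Y(E)$.

\section{An example}
We return to the example of [E, \S5], where $(a,b)=(1,-1)$ and
$H=(1,2,3,2,1,0,\dots)$. Take $I^E=(y^4,xy^2,x^2y,x^5)$ and a box of size
$5\times5$.

The ideals $(y^4+tx^4,xy^2,x^2y,x^5)$ lie in $C(E)$, and tend to
$I^F=(y^5,xy^2,x^2y,x^4)$ as $t\to\infty$. In degree 4, their flags tend to
\[
0\subset\langle x^3y\rangle\subset\langle x^3y,x^2y^2\rangle
\subset\langle x^3y,x^2y^2,xy^3\rangle
\subset\langle x^3y,x^2y^2,xy^3,x^4\rangle\subset R_4,
\]
whose steps are labelled $x^3y,\ x^2y^2,\ xy^3,\ y^4,\ x^4$. So $\sigma$
exchanges $x^4$ and $y^4$, and it fixes all the other monomials. Note that
$W^-_{x^4}=0$ although $I^F_4\cap V_{x^4}\neq0$: on the boundary, the flag is
no longer given by the formulas used on the cell.

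Now take $I^F=(y^5,xy^2,x^3)$, and suppose that $\sigma$ is as in proposition
\ref{perm}. In degree 3, (i) and (ii) force $\sigma(x^3)=x^2y$ and
$\sigma(xy^2)=xy^2$. By (iii), the images of $x^4$, $x^3y$ and $x^2y^2$ are all
$\leq x^2y^2$, and by (i) they lie outside $E$. Only $x^3y$ and $x^2y^2$ are
available for these three images. Hence $\overline{C(E)}$ does not meet
$C(F)$, as was first shown in [Y].

\bigskip\noindent
{\bf Bibliography}:

\medskip\noindent
[E]: Evain, L.: Incidence relations among the Schubert cells of equivariant
Hilbert schemes. \textit{arXiv:math/0005233 (2000)}; published version in
\textit{Math. Z. 242 (2002)}. Numbers refer to the arXiv text.

\noindent
[E2]: Evain, L.: Intersection theory on punctual Hilbert schemes and graded
Hilbert schemes. \textit{arXiv:1001.0504 (2010)}

\noindent
[HM]: Hering, M. and Maclagan, D.: The $T$-graph of a multigraded Hilbert
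scheme. \textit{arXiv:1110.1861 (2011)}

\noindent
[KL]: Kempf, G. and Laksov, D.: The determinantal formula of Schubert
calculus. \textit{Acta Math. 132, 153--162 (1974)}

\noindent
[Y]: Yam\'eogo, J.: D\'ecomposition cellulaire de vari\'et\'es param\'etrant
des id\'eaux homog\`enes de $\mathbb{C}[[x,y]]$. Incidence des cellules I.
\textit{Compositio Math. 90, 81--98 (1994)}

\end{document}
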